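\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{chunk}[thm]{}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\up}[1]{{}^{#1}\!}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ol}{\overline}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\RG}{\mathbf{R}\Gamma_{\fm}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\crs}{crs}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
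\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{On the optimal number of vanishings in the Frobenius test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a $d$-dimensional local ring of prime characteristic, and let $M$ be a finitely generated $R$-module with full support. We prove that one sufficiently high Frobenius pushforward $\up{e}M$ detects finite flat dimension of arbitrary modules through $d+1-\min\{2,\depth(R)\}$ consecutive vanishing Tor modules. We show that this number is optimal for every dimension and depth, and we prove analogues for Ext. This removes the Cohen-Macaulay hypothesis from a theorem of Celikbas-Sadeghi-Yao. When $\depth(R)\geq 2$, it also lowers the number of vanishings in their theorem, and in those of Koh-Lee and Funk-Marley, from $d$ to $d-1$. In particular, one vanishing suffices over two-dimensional Cohen-Macaulay rings.
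\end{abstract}

\maketitle

\section{Introduction}

In this paper, rings are commutative and Noetherian, and $(R,\fm,k)$ denotes a local ring with maximal ideal $\fm$ and residue field $k$. Modules need not be finitely generated. An $R$-module $M$ has \emph{full support} if $\Supp_R(M)=\Spec(R)$.

Suppose $R$ has prime characteristic $p$. We write $\up{e}(-)$ for restriction of scalars, and $F^e_R(-)$ for extension of scalars, along the endomorphism $r\mapsto r^{p^e}$ of $R$. Thus $N\otimes_R\up{e}M\cong\up{e}(F^e_R(N)\otimes_RM)$. The ring $R$ is \emph{F-finite} if $\up{1}R$ is a finitely generated $R$-module.

By theorems of Peskine-Szpiro \cite{PS} and Herzog \cite{He}, a finitely generated module $N$ over a local ring $R$ has finite projective dimension precisely when $\Tor_i^R(\up{e}R,N)=0$ for all $i,e\geq1$. It is natural to ask how many of these vanishings are needed. Over complete intersections one is enough, by Avramov-Miller \cite{AM}. In general, Koh-Lee \cite{KL} showed that $\depth(R)+1$ consecutive values of $i$ and one large $e$ suffice, and that $d=\dim(R)$ values suffice if $R$ is Cohen-Macaulay and $d\geq1$; see also Miller \cite{Mi}. On the other hand, Dao-Li-Miller \cite{DLM} found Gorenstein rings of dimension at least three over which one vanishing is not enough.

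For arbitrary modules $N$, Dailey-Iyengar-Marley \cite{DIM} proved that $d+1$ consecutive vanishings force finite flat dimension, and Funk-Marley \cite{FM} lowered this number to $\max\{1,d\}$. Both results use infinitely many $e$ unless $R$ is Cohen-Macaulay; a version with $d+1$ vanishings and a single $e$ is attributed in \cite{DIM} to Avramov-Iyengar. Our starting point is the following extension from $\up{e}R$ to $\up{e}M$.

\begin{chunk}[{Celikbas-Sadeghi-Yao \cite[1.2]{CSY}}]\label{CSY}
Let $(R,\fm,k)$ be a $d$-dimensional local ring of prime characteristic $p$ and positive depth. Let $M$ be a finitely generated Cohen-Macaulay $R$-module with full support, and let $N$ be an $R$-module. For $t\geq1$ and $e\gg0$:
\begin{enumerate}[\rm(i)]
\item $\Tor_i^R(\up{e}M,N)=0$ for $t\leq i<t+d$ implies $\fd_R(N)\leq d$.
\item $\Ext^i_R(\up{e}M,N)=0$ for $t\leq i<t+d$ implies $\id_R(N)\leq d$, provided $R$ is F-finite.
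\item $\Ext^i_R(N,\up{e}M)=0$ for $t\leq i<t+d$ implies $\pd_R(N)<t$, provided $N$ is finitely generated.
\end{enumerate}
\end{chunk}

We show that $M$ need not be Cohen-Macaulay, and that $d-1$ vanishings suffice as soon as $\depth(R)\geq2$.

\begin{thm}\label{main}
Let $(R,\fm,k)$ be a $d$-dimensional local ring of prime characteristic $p$, and let $M$ be a finitely generated $R$-module with full support. Set
\[
n=d+1-\min\{2,\depth(R)\}.
\]
There is an integer $e_0$, depending only on $R$ and $M$, such that the following hold for all $e\geq e_0$, all $t\geq1$, and all $R$-modules $N$:
\begin{enumerate}[\rm(i)]
\item If $\Tor_i^R(\up{e}M,N)=0$ for $t\leq i<t+n$, then $\fd_R(N)\leq d$.
\item If $R$ is F-finite and $\Ext^i_R(\up{e}M,N)=0$ for $t\leq i<t+n$, then $\id_R(N)\leq d$.
\item Suppose $N$ is finitely generated and $\Ext^i_R(N,\up{e}M)=0$ for $t\leq i<t+n$. Then either $\pd_R(N)<t$, or else $t=1$, $\depth(R)\geq2$, $M$ is Cohen-Macaulay, and $N$ is the direct sum of a free module and a module of finite length.
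\end{enumerate}
\end{thm}

The exceptional modules in part (iii) do satisfy the vanishing hypothesis. Unless they are free, they have $\Ext^d_R(N,\up{e}M)\neq0$, so Theorem~\ref{main} contains all of \ref{CSY}. To our knowledge, the bound $d-1$ is new even when $R$ is Cohen-Macaulay, $M=R$, and $N$ is finitely generated. Our second theorem says that no further reduction is possible.

\begin{thm}\label{sharp}
Let $p$ be a prime, let $0\leq g\leq d$, and suppose $n=d+1-\min\{2,g\}$ is at least $2$. There exist an F-finite complete local ring $R$ of characteristic $p$, dimension $d$ and depth $g$, a finitely generated Cohen-Macaulay $R$-module $M$ with full support, and $R$-modules $N$ and $N'$, such that $\fd_R(N)=\infty=\id_R(N')$ and
\[
\Tor_i^R(\up{e}M,N)=0=\Ext^i_R(\up{e}M,N')\quad\text{for all $1\leq i\leq n-1$ and all $e\geq0$.}
\]
If $g=d$, one can take $M=R$ and $N$ finitely generated.
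\end{thm}

In dimension two, Theorem~\ref{main} settles the case lying between the result of Koh-Lee and the examples of Dao-Li-Miller:

\begin{cor}
Let $R$ be a two-dimensional Cohen-Macaulay local ring of prime characteristic $p$. For all $e\gg0$, every $R$-module $N$ with $\Tor_i^R(\up{e}R,N)=0$ for some $i\geq1$ has finite flat dimension.
\end{cor}

Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:uniform} we remove the Cohen-Macaulay hypothesis from \ref{CSY}. Along the way we show that a supremum whose finiteness is left open in \cite[2.4]{CSY} is finite over excellent rings. The passage from $d$ to $d-1$ needs a different method and is carried out in Section~\ref{sec:main}. In Section~\ref{sec:sharp} we prove Theorem~\ref{sharp} and answer a question on tensor products \cite[4.12]{CSY}.

\section{Preliminaries}\label{sec:prelim}

Throughout this section, $(R,\fm,k)$ is a local ring of dimension $d$. We set $(-)^\vee=\Hom_R(-,E_R(k))$ and $(-)^*=\Hom_R(-,R)$, and we write $\kappa(\fp)$ for the residue field at a prime $\fp$. The \emph{punctured spectrum} is $\Spec(R)-\{\fm\}$. A module is \emph{complete} if it is $\fm$-adically complete and separated. A complex $G$ of flat modules is \emph{minimal} if $G\otimes_Rk$ has zero differential.

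\begin{chunk}\label{duality}
Let $X$ and $N$ be $R$-modules, with $X$ finitely generated. Then
\[
\Tor_i^R(X,N)^\vee\cong\Ext^i_R(X,N^\vee)\quad\text{and}\quad\Ext^i_R(X,N)^\vee\cong\Tor_i^R(X,N^\vee).
\]
Hence $\fd_R(N)=\id_R(N^\vee)$ and $\id_R(N)=\fd_R(N^\vee)$. These dimensions are at most $d$ whenever they are finite \cite{AB}. In particular, parts (i) and (ii) of Theorem~\ref{main} are equivalent when $R$ is F-finite.
\end{chunk}

\begin{chunk}\label{basechange}
Assume $R$ has characteristic $p$. Write $\widehat R=k[\![z_1,\dots,z_m]\!]/I$ and set $S=\ol k[\![z_1,\dots,z_m]\!]/(I)$. Then $S$ is complete, F-finite and faithfully flat over $R$, and it has the same dimension and depth as $R$. The functor $-\otimes_RS$ preserves flat dimension. For finitely generated modules it also preserves depth and fullness of support. For every complex $G$ of free $R$-modules, we have
\[
F^e_S(G\otimes_RS)\otimes_S(M\otimes_RS)\cong(F^e_R(G)\otimes_RM)\otimes_RS.
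\]
So the hypotheses of Theorem~\ref{main}(i) and (iii) ascend to $S$. The conclusions descend: for (iii), note that when $\depth(R)\geq1$, a finitely generated module $N$ is the direct sum of a free module and a module of finite length if and only if $N/\Gamma_\fm(N)$ is free.
\end{chunk}

\begin{chunk}\label{flat}
We use two standard facts about flat modules.
\begin{enumerate}[\rm(i)]
\item A map $f$ of flat modules is bijective if $f\otimes\kappa(\fp)$ is bijective for all primes $\fp$. Otherwise, take an ideal $\fa$ maximal such that $f\otimes R/\fa$ is not bijective. A prime filtration shows that $\fa$ is prime. Every $x\notin\fa$ acts bijectively on the kernel and cokernel of $f\otimes R/\fa$, so these agree with those of $f\otimes\kappa(\fa)$, a contradiction.
\item If $G$ is flat and complete, any lifting of a basis of $G\otimes_Rk$ is a basis of $G/\fm^jG$ over $R/\fm^j$ for all $j$, and so identifies $G$ with the completion of a free module. Hence direct sum decompositions of $G\otimes_Rk$ lift to $G$, and a map of complete flat modules is bijective if it is so modulo $\fm$.
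\end{enumerate}
\end{chunk}

The following notion lets us treat the three parts of Theorem~\ref{main} together.

\begin{chunk}\label{tame}
We call a map $\partial\colon G_1\to G_0$ of flat $R$-modules \emph{tame} if:
\begin{enumerate}[\rm(a)]
\item $G_1\otimes_RX$ and $\im(\partial\otimes X)$ are complete for every finitely generated $R$-module $X$;
\item $\coker(\partial)$ is flat on the punctured spectrum.
\end{enumerate}
Tameness is preserved by base change along module-finite local homomorphisms. By (b), for every prime $\fp\neq\fm$ the module $\im(\partial)_\fp$ is flat, and $\im(\partial)\otimes\kappa(\fp)\cong\im(\partial\otimes\kappa(\fp))$.
\end{chunk}

\begin{chunk}\label{sources}
Tame maps will arise in two ways.
\begin{enumerate}[\rm(i)]
\item Let $N$ be an $R$-module such that $\id_{R_\fp}(N_\fp)$ and $\fd_{R_\fp}((N^\vee)_\fp)$ are finite, and hence less than $d$, for all $\fp\neq\fm$. Let $I$ be a minimal injective resolution of $N$ and set $G=I^\vee$. Then $G$ is a minimal complex of flat modules resolving $N^\vee$, and $\partial_j$ is tame for all $j\geq\max\{1,d\}$.

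Indeed, (b) follows from the bound on flat dimension. By the bound on injective dimension, $I^j$ is $\fm$-torsion. Since $G\otimes_RX\cong\Hom_R(X,I)^\vee$, both modules in (a) have the form $T^\vee$ for an $\fm$-torsion module $T$. Such a module is complete, because $T^\vee=\varprojlim(0:_T\fm^i)^\vee=\varprojlim T^\vee/\fm^iT^\vee$.

\item Let $N$ be finitely generated and free on the punctured spectrum, let $P$ be its minimal free resolution, and let $n\geq1$. Set $G_i=\Hom_R(P_{n+1-i},\widehat R)$ for $0\leq i\leq n+1$. Then $G$ is a minimal complex of flat modules and $\partial_{n+1}$ is tame. Moreover, $\HH_i(G\otimes_RX)\cong\Ext_R^{n+1-i}(N,X)\otimes_R\widehat R$ for $1\leq i\leq n$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{domains}
Let $(D,\fm,k)$ be a complete local domain of characteristic $p$ and dimension $h$, with $k$ algebraically closed. We identify $\up{e}D$ with $D^{1/p^e}$.
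\begin{enumerate}[\rm(i)]
\item $D$ is module-finite over a subring $A=k[\![x_1,\dots,x_h]\!]$ such that the extension of fraction fields is separable; see \cite{KS}.
\item (Chevalley) A descending chain of ideals of $D$ with zero intersection is eventually contained in any given power of $\fm$; see \cite[Exercise 8.7]{Mat}.
\item Given a nonzero $D$-linear map $\psi\colon D^{1/p}\to D$, there is a smallest nonzero ideal $\tau$ with $\psi(\tau^{1/p})\subseteq\tau$, called the \emph{test ideal} of $(D,\psi)$. This comes from Hochster and Huneke's theory of test elements; see \cite[3.21]{Sc} and \cite[3.6 and 3.8]{ST}.
\end{enumerate}
Let $\psi^s\colon D^{1/p^s}\to D$ be the $s$-th iterate of $\psi$. Minimality gives $\psi(\tau^{1/p})=\tau$, so $\psi^s(\tau^{1/p^s})=\tau$ for all $s$. Furthermore, for $0\neq c\in D$,
\[
\psi^s\big((c\tau)^{1/p^s}\big)=\tau\quad\text{for all } s\gg0.
\]
Indeed, these ideals ascend with $s$, since $\psi((c\tau)^{1/p})\supseteq\psi(c\,\tau^{1/p})=c\tau$. Their stable value $J$ satisfies $0\neq J\subseteq\tau$ and $\psi(J^{1/p})=J$, so $J=\tau$.
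\end{chunk}

\section{Removing the Cohen-Macaulay hypothesis}\label{sec:uniform}

Let $M\neq0$ be a finitely generated module over a local ring $(R,\fm,k)$. We denote by $b(M)$ the least integer $b$ for which there is a maximal $M$-regular sequence $\x$ with
\[
\Gamma_\fm(M/\x M)\cap\fm^b(M/\x M)=0.
\]
It is finite by the Artin-Rees lemma. The invariant $\crs_p(M)$ of \cite[2.4]{CSY} is at most $\lceil\log_pb(M)\rceil$, so the next result bounds it over all localizations.

\begin{prop}\label{uniform}
Let $R$ be an excellent ring and let $M$ be a finitely generated $R$-module. Then $\sup\{b(M_\fq)\mid\fq\in\Supp_R(M)\}$ is finite.
\end{prop}

\begin{proof}
By Noetherian induction, it suffices to fix $\fp\in\Supp_R(M)$ and bound $b(M_\fq)$ on a nonempty open subset of $V(\fp)$.

Choose $\x\subseteq\fp$ that is a maximal $M_\fp$-regular sequence. Set $L=M/\x M$ and $T=\Gamma_\fp(L)$, so that $T_\fp\neq0$. Choose $b$ with $T\cap\fp^bL=0$, and choose a nonzerodivisor $z\in\fp$ on $L/T$. We have exact sequences
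\begin{gather*}
0\to T\to L\to L/T\to0,\qquad 0\to L/T\xrightarrow{z}L/T\to L/(T+zL)\to0,\\
0\to T\to L/\fp^bL\to L/(T+\fp^bL)\to0.
\end{gather*}
Let $X$ stand for $L$ or for any of the three right-hand terms. After inverting an element outside $\fp$, we may assume that $\x$ is $M$-regular and that $R/\fp$ is regular. By generic freeness \cite[24.1]{Mat}, we may also assume that every $\fp^jX/\fp^{j+1}X$ is projective over $R/\fp$.

Now localize at a prime $\fq\supseteq\fp$, and let $\y$ lift a regular system of parameters of $R/\fp$. The Koszul homology $\HH_1(\y;X/\fp^jX)$ vanishes for all $j$, so $\HH_1(\y;X)=0$ by Krull's intersection theorem. Thus $\x,\y$ is $M$-regular, and the three sequences stay exact modulo $\y$.

Write $\ol L=L/\y L$ and $\ol T=T/\y T$. The module $\ol T$ is nonzero of finite length, and the first two sequences show that $\ol T=\Gamma_\fq(\ol L)$. In particular, $\x,\y$ is a maximal $M$-regular sequence. The third sequence gives $\ol T\cap\fp^b\ol L=0$. As $\fq^b\ol L=\fp^b\ol L$, we get $b(M_\fq)\leq b$.
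\end{proof}

The rest of this section adapts the arguments of \cite{KL}, \cite{FM} and \cite{CSY}.

\begin{lem}\label{cut}
Let $(R,\fm,k)$ be a $d$-dimensional F-finite local ring of characteristic $p$, let $M$ be a finitely generated $R$-module with full support and depth $v$, and let $p^e\geq b(M)$. Let $G$ be a minimal complex of flat modules with $\HH_i(G\otimes_R\up{e}M)=0$ for $1\leq i\leq n$.
\begin{enumerate}[\rm(i)]
\item If $v<n$, then $G_n\otimes_Rk=0$.
\item If $v=n=d$, $\depth(R)\geq1$, and $\partial_{n+1}$ is tame, then $\partial_{n+1}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\x=x_1,\dots,x_v$ be as in the definition of $b(M)$, and set $M_j=M/(x_1,\dots,x_j)M$. The exact sequences $0\to\up{e}M_j\to\up{e}M_j\to\up{e}M_{j+1}\to0$ show inductively that $\HH_i(G\otimes_R\up{e}M_j)=0$ for $j<i\leq n$. As $v\leq n$, they also show that the map
\[
\HH_{n+1}(G\otimes_R\up{e}M)\longrightarrow\HH_{n+1}(G\otimes_R\up{e}M_v)
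\]
is surjective.

(i) A nonzero socle element of $M_v$ lies outside $\fm^{[p^e]}M_v$, so it generates a direct summand of $\up{e}M_v$ isomorphic to $k$. Hence $G_n\otimes_Rk=\HH_n(G\otimes_Rk)=0$.

(ii) Here $M_v$ has finite length, so $\fm$ kills $\up{e}M_v$ and $G\otimes_R\up{e}M_v$ has zero differential. The displayed surjection then shows that $B=\im(F^e_R(\partial_{n+1})\otimes M)$ satisfies $B=\x B$, and therefore $B=\fm^{[p^e]}B$. Since $\up{e}B=\im(\partial_{n+1}\otimes\up{e}M)$ is complete, $B=0$.

As $\up{e}M\otimes_R\kappa(\fp)\neq0$, it follows that $\partial_{n+1}\otimes\kappa(\fp)=0$ for all primes $\fp$. By \ref{tame} and \ref{flat}(i), the module $\im(\partial_{n+1})$ vanishes on the punctured spectrum. It is therefore contained in $\Gamma_\fm(G_n)=\Gamma_\fm(R)\otimes_RG_n=0$.
\end{proof}

\begin{prop}\label{d}
Let $(R,\fm,k)$ be a $d$-dimensional F-finite local ring of characteristic $p$, let $M$ be a finitely generated $R$-module with full support, and suppose $p^e\geq b(M_\fp)$ for all primes $\fp$. Let $n\geq\max\{1,d\}$. If $n=d$ and $M$ is Cohen-Macaulay, assume $\depth(R)\geq1$. Then, for every $R$-module $N$:
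\begin{enumerate}[\rm(i)]
\item If $\Tor_i^R(\up{e}M,N)=0$ for $1\leq i\leq n$, then $\fd_R(N)\leq d$.
\item If $\Ext^i_R(\up{e}M,N)=0$ for $1\leq i\leq n$, then $\id_R(N)\leq d$.
\item If $N$ is finitely generated and $\Ext^i_R(N,\up{e}M)=0$ for $1\leq i\leq n$, then $N$ is free.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $d$. For $\fp\neq\fm$ we have $n>\dim(R_\fp)$, so the three statements hold over $R_\fp$. The vanishing hypotheses localize, since $\up{e}M$ is finitely generated. Note that either $\depth_R(M)<n$, or else $\depth_R(M)=n=d$ and $\depth(R)\geq1$.

In (ii), we also have $\Tor_i^R(\up{e}M,N^\vee)=0$ for $1\leq i\leq n$, by \ref{duality}. So \ref{sources}(i) applies to $N$. For the resulting flat resolution $G$ of $N^\vee$, the module $G_n$ is complete, and Lemma~\ref{cut} gives $G_n=0$ or $\partial_{n+1}=0$. Hence $\id_R(N)=\fd_R(N^\vee)$ is finite. By \ref{duality}, this proves both (ii) and (i).

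In (iii), $N$ is free on the punctured spectrum. Lemma~\ref{cut}, applied to the complex in \ref{sources}(ii), shows that $P_1\to P_0$ is zero.
\end{proof}

As a consequence, the theorem of Funk-Marley holds with a single $e$ over every local ring.

\begin{cor}
Let $R$ be a $d$-dimensional local ring of characteristic $p$. For all $e\gg0$, every $R$-module $N$ with $\Tor_i^R(\up{e}R,N)=0$ for $\max\{1,d\}$ consecutive values of $i\geq1$ has finite flat dimension.
\end{cor}

\begin{proof}
Pass to the ring $S$ of \ref{basechange} and to a syzygy of $N$. Then apply Propositions~\ref{uniform} and~\ref{d} with $M=S$.
\end{proof}

\section{A sharpening of a result of Celikbas-Sadeghi-Yao}\label{sec:main}

The main result of this section is the following splitting theorem, from which we deduce Theorem~\ref{main}.

\begin{thm}\label{split}
Let $(R,\fm,k)$ be a $d$-dimensional complete local ring of characteristic $p$, with $k$ algebraically closed and $\depth(R)\geq2$. Let $M$ be a finitely generated $R$-module with full support. There is an integer $e_1$ with the following property.

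Let $G=(G_d\to\cdots\to G_0)$ be a complex of flat $R$-modules with $\partial_d$ tame. If, for some $e\geq e_1$, we have $\HH_i(G\otimes_R\up{e}M)=0$ for $1\leq i\leq d-1$, then $\ker(\partial_d)$ is a direct summand of $G_d$.
\end{thm}

The depth hypothesis is needed even for $M=R$ and complexes of finite free modules.

\begin{eg}
Let $R=\mathbb F_p[\![x,y,z,w]\!]/\big((x,y)\cap(z,w)\big)$, which has dimension two and depth one, and let $N=R/(x+z,y+w)$. Restricting to the two planes shows that, for each $q=p^e\geq1$, the relations on $x^q+z^q,\,y^q+w^q$ are generated by $(y^q,-x^q)$ and $(w^q,-z^q)$. Hence $\Tor_1^R(\up{e}R,N)=0$ for all $e$. However, $\pd_R(N)\geq2>\depth(R)$, so $\pd_R(N)=\infty$.
\end{eg}

We first prove a version of Theorem~\ref{split} over a normal domain. The kernel splits after restriction to the normalization of a curve, and we lift this splitting. Lemma~\ref{lift} lifts cycles from a curve, at the cost of a multiplier that does not depend on the curve. If the curve is chosen as in Lemma~\ref{curve}, the test ideal removes the multiplier.

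Complexes whose Frobenius pullbacks have homology killed by a fixed element are the subject of Hochster and Huneke's theory of phantom homology \cite{HH}. The use of the Noether different as a uniform annihilator in the next proof is also a known technique; see \cite{Wa,IT}.

\begin{lem}\label{lift}
Let $(D,\fm,k)$ be as in \ref{domains}, let $n\geq h\geq1$, and let $0\neq c\in D$. There is an element $0\neq c'\in D$ with the following property.

Let $G=(G_n\to\cdots\to G_0)$ be a complex of flat $D$-modules with $c\HH_i(G)=0$ for $1\leq i\leq n-1$, and let $\fq\neq\fm$ be a prime. If $z\in G_n$ and $\partial_n(z)\in\fq G_{n-1}$, then $c'z\in\ker(\partial_n)+\fq G_n$.
\end{lem}

\begin{proof}
Let $A\subseteq D$ be as in \ref{domains}(i). Choose $0\neq a\in A\cap cD$ such that multiplication by $a$ on $D$ factors through a free $A$-module. Let $J$ be the kernel of the multiplication map $\mu\colon D\otimes_AD\to D$. Clearing denominators in the separability idempotent of the fraction fields, we find $\omega\in D\otimes_AD$ with $J\omega=0$ and $\Delta=\mu(\omega)\neq0$. We show that $c'=a^{2n-2}\Delta$ works.

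Set $Y=D/\fq$, and for $0\leq i<n$ set $B_i=\im(\partial_{i+1})$ and $C_i=G_i/B_i$. Since $Y$ has positive depth, $\pd_A(Y)\leq h-1$, so $\Tor_n^A(C_0,Y)=0$. For $j\geq1$, the element $a$ kills $\Tor_j^A(G_i,Y)\cong G_i\otimes_D\Tor_j^A(D,Y)$. For $1\leq i<n$ it also kills $\HH_i(G)$. Using the exact sequences
\[
0\to B_{i-1}\to G_{i-1}\to C_{i-1}\to0\quad\text{and}\quad0\to\HH_i(G)\to C_i\to B_{i-1}\to0,
\]
we see inductively that $a^{2i}$ kills $\Tor^A_{n-i}(C_i,Y)$ for $0\leq i<n$. In particular, $a^{2n-2}$ kills the kernel of $B_{n-1}\otimes_AY\to G_{n-1}\otimes_AY$.

For a $D$-module $X$, multiplication by $\omega$ induces a map $X\otimes_DY\to X\otimes_AY$, natural in $X$. Its composite with the projection onto $X\otimes_DY$ is multiplication by $\Delta$. Hence $c'$ kills the kernel of $B_{n-1}\otimes_DY\to G_{n-1}\otimes_DY$. This gives $c'\partial_n(z)\in\fq B_{n-1}=\partial_n(\fq G_n)$, as required.
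\end{proof}

\begin{lem}\label{curve}
Let $(D,\fm,k)$ be as in \ref{domains}, with $h\geq1$. Every $\fm$-primary ideal $\fb$ contains a prime $\fq$ with $\dim(D/\fq)=1$.
\end{lem}

\begin{proof}
Give the variables of $A$ positive real weights that are linearly independent over $\mathbb Q$, and extend the resulting monomial valuation to a real valuation $\nu$ of the fraction field of $D$. Then $\nu$ is centered at $\fm$, and its residue field is $k$. By \ref{domains}(ii), there is a real number $\gamma$ such that the $\fm$-primary ideal $\fa=\{f\in D\mid\nu(f)\geq\gamma\}$ lies in $\fb\cap\fm^2$.

Choose one element of $D$ for each value less than $\gamma$ that $\nu$ takes on $D$. These elements are linearly independent in $D/\fa$, so there are finitely many. They span $D/\fa$, because $\nu$ has residue field $k$. Call them $u_1,\dots,u_m$, in order of increasing value, and note that $m\geq2$. Let $D'$ be the localization of
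\[
D[u_2/u_1,\dots,u_m/u_{m-1},\ \fa/u_m]
\]
at the center of $\nu$. Its residue field is $k$, and the displayed fractions lie in its maximal ideal. Thus every $f\in D-\fa$ is a unit multiple in $D'$ of some $u_i$, and so divides $u_m$.

Let $\fq'$ be maximal among the primes of $D'$ not containing the nonunit $u_m$. Then $\dim(D'/\fq')=1$, and $\fq=\fq'\cap D$ is contained in $\fa$. The local extension $D/\fq\subseteq D'/\fq'$ is birational, essentially of finite type, and trivial on residue fields. The dimension formula \cite[15.6]{Mat} gives $\dim(D/\fq)=1$.
\end{proof}

In Claim~2 below we use that the normalization of a complete curve lies in a high Frobenius root of it; compare \cite[4.5]{DHN}.

\begin{prop}\label{normal}
Let $(D,\fm,k)$ be as in \ref{domains}, and assume $D$ is normal. Let $n\geq h\geq1$ and $0\neq c\in D$. There is an integer $e_1$ with the following property.

Let $G=(G_n\to\cdots\to G_0)$ be a complex of flat $D$-modules with $\partial_n$ tame. If, for some $q=p^e$ with $e\geq e_1$, we have $c^{1/q}\HH_i(G\otimes_DD^{1/q})=0$ for $1\leq i\leq n-1$, then $\ker(\partial_n)$ is a direct summand of $G_n$.
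\end{prop}

\begin{proof}
We make the following choices, none of which involves $G$. Let $c'$ be as in Lemma~\ref{lift}. Let $\psi$ and $\tau$ be as in \ref{domains}, and choose $s$ with $\psi^s((c'\tau)^{1/p^s})=\tau$. Set $\fb=\fm^{[p^s]}$, and choose $\fq\subseteq\fb$ as in Lemma~\ref{curve}. The normalization $V$ of $D/\fq$ is module-finite over $D$, and $V=k[\![\pi]\!]$. The nonzero ideal $\fb/\fq$ of $D/\fq$ contains $\pi^jV$ for some $j$. Choose $e_1\geq s$ with $p^{e_1}\geq j$.

Now let $G$ and $q$ be as in the statement. Write $\partial=\partial_n$, and set $Z(X)=\ker(\partial\otimes X)$ for each $D$-module $X$. Unadorned tensor products are over $D$. By \ref{flat}(ii), there is a decomposition $G_n=G'\oplus G''$ such that $G''\otimes k$ is the image of $Z(V)$ in $G_n\otimes V/\pi V=G_n\otimes k$. We will show that $G_n=G'\oplus\ker(\partial)$.

\smallskip
\noindent\textbf{Claim 1.} The restriction $\partial'$ of $\partial$ to $G'$ is injective.

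\noindent\emph{Proof of Claim 1.}
The image in $G_n\otimes k$ of an element of $W=\ker(\partial'\otimes V)$ lies in both $G'\otimes k$ and $G''\otimes k$, so it is zero. As $G_{n-1}\otimes V$ is torsion-free over $V$, this gives $W=\pi W$. Since $G'\otimes V$ is complete, $W=0$.

Hence $\partial'\otimes\kappa(\fq)$ is injective. By flatness, $\partial'\otimes X$ is injective whenever $X$ embeds in a $D_\fq$-module of finite length. Taking $X=D/\fq^{(i)}$, we get $\ker(\partial')\subseteq\fq^{(i)}G'$ for all $i$. By \ref{domains}(ii), $\ker(\partial')\subseteq\bigcap_i\fm^iG'=0$.

\smallskip
\noindent\textbf{Claim 2.} For each $g\in G''$, there is a $z_g\in Z(D^{1/q})$ with $z_g\equiv g\otimes(c')^{1/q}$ modulo $G_n\otimes\fb^{1/q}$.

\noindent\emph{Proof of Claim 2.}
By the definition of $G''$, some $y\in Z(V)$ satisfies $y\equiv g\otimes1$ modulo $G_n\otimes\pi V$. Our choice of $e_1$ gives
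\[
\pi V\subseteq(\fb/\fq)^{1/q}\quad\text{and hence}\quad V=k+\pi V\subseteq(D/\fq)^{1/q}.
\]
So $y$ is a cycle of $G\otimes(D/\fq)^{1/q}$, and it has a preimage $z\in G_n\otimes D^{1/q}$ with $z\equiv g\otimes1$ modulo $G_n\otimes\fb^{1/q}$. Apply Lemma~\ref{lift} over the ring $D^{1/q}\cong D$, to the complex $G\otimes D^{1/q}$ and the prime $\fq^{1/q}$. It yields a cycle $z_g$ congruent to $(c')^{1/q}z$ modulo $G_n\otimes\fq^{1/q}$. The claim follows since $\fq\subseteq\fb$.

\smallskip
Let $\rho_X\colon Z(X)\to G''\otimes X$ be the projection. It is natural in $X$.

\smallskip
\noindent\textbf{Claim 3.} The map $\rho_\tau$ is surjective.

\noindent\emph{Proof of Claim 3.}
Set $q'=p^{e-s}$ and $X=\tau^{1/q'}$. Since $\psi^{e-s}$ maps $X$ onto $\tau$, it suffices to show that $\rho_X$ is surjective. Taking $q'$-th roots of $\psi^s$, we obtain a $D^{1/q'}$-linear map $\Psi\colon D^{1/q}\to D^{1/q'}$ with
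\[
\Psi\big((c'\tau)^{1/q}\big)=\Psi(\tau^{1/q})=X\quad\text{and}\quad\Psi\big((\fb\tau)^{1/q}\big)=\fm^{1/q'}X.
\]
Let $g\in G''$ and $\theta\in X$. Choose $\eta\in\tau^{1/q}$ with $\Psi(\eta(c')^{1/q})=\theta$, and define a $D$-linear map $\varphi\colon D^{1/q}\to X$ by $\varphi(w)=\Psi(\eta w)$. Then $(1\otimes\varphi)(z_g)$ lies in $Z(X)$ and is congruent to $g\otimes\theta$ modulo $G_n\otimes\fm^{1/q'}X$.

Thus the $D^{1/q'}$-linear map $\rho_X$ is surjective modulo $\fm^{1/q'}$. It is then surjective modulo every power of this ideal, and hence modulo $\fm$. Given $u\in G''\otimes X$, we can therefore choose $w_i\in\fm^iZ(X)$ successively, so that
\[
u-\rho_X(w_0+\dots+w_i)\in\fm^{i+1}(G''\otimes X).
\]
Since $\partial$ is tame, $G_n\otimes X$ is complete and $Z(X)$ is closed in it. So $\sum_iw_i$ converges to an element of $Z(X)$ that maps to $u$. This proves Claim~3.

\smallskip
Let $K$ be the fraction field of $D$. The map $\rho_K$ is injective by Claim~1 and surjective by Claim~3. So for $g\in G''$, there is a unique $g'\in G'\otimes K$ with $g+g'\in Z(K)$. By Claim~3 and the injectivity of $\rho_K$, we have $\theta g'\in G'\otimes\tau$ for all $\theta\in\tau$.

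Since $D$ is normal, $(\tau:_K\tau)=D$. In other words, generators $\theta_1,\dots,\theta_l$ of $\tau$ give an exact sequence $0\to D\to K\to(K/\tau)^{\oplus l}$. Tensoring with the flat module $G'$, we conclude that $g'\in G'$. Hence $G_n=G'+\ker(\partial)$, and the sum is direct by Claim~1.
\end{proof}

We now glue these splittings over the components of $\Spec(R)$.

\begin{proof}[Proof of Theorem~\ref{split}]
Let $\fp_1,\dots,\fp_m$ be the minimal primes of $R$, and let $D_j$ be the normalization of $R/\fp_j$. Each $D_j$ is a complete normal local domain, module-finite over $R$, with residue field $k$ and $1\leq\dim(D_j)\leq d$.

Choose $r$ such that the nilradical of $R$ kills the finitely generated module $M'=\up{r}M$. Then $M'_{\fp_j}$ is a nonzero vector space over $\kappa(\fp_j)=(D_j)_{\fp_j}$. So there are $R$-linear maps $D_j\to M'\to D_j$ with nonzero composite, and this composite is multiplication by some $0\neq c_j\in D_j$. Set $q=p^{e-r}$. Applying $\HH_i(G\otimes_R\up{e-r}(-))$ to these maps shows that $c_j^{1/q}$ kills $\HH_i(G\otimes_RD_j^{1/q})$ for $1\leq i\leq d-1$.

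Write $\partial=\partial_d$. By Proposition~\ref{normal}, there is an $e_1$, depending only on $R$ and $M$, such that for $e\geq e_1$ we have decompositions
\[
G_d\otimes_RD_j=Z_j\oplus T_j,\quad\text{where } Z_j=\ker(\partial\otimes D_j).
\]
The cokernel of the injection $T_j\to G_{d-1}\otimes_RD_j$ is flat on the punctured spectrum. Therefore
\begin{equation}\tag{$\dagger$}
\ker\big(\partial\otimes\kappa(\fq')\big)=Z_j\otimes_{D_j}\kappa(\fq')\quad\text{for every nonmaximal prime $\fq'$ of $D_j$.}
\end{equation}

\noindent\textbf{Claim.} The image $\ol Z_j$ of $Z_j$ in $G_d\otimes_Rk$ does not depend on $j$.

\noindent\emph{Proof of the Claim.}
Let $\fq\supseteq\fp_j$ be a prime with $\dim(R/\fq)=1$, and let $\fq'$ be a prime of $D_j$ over $\fq$. Let $V\subseteq V'$ be the normalizations of $R/\fq\subseteq D_j/\fq'$. Both are discrete valuation rings with residue field $k$. Since $T_j\otimes_{D_j}V'$ is torsion-free, $(\dagger)$ gives the first equality below. The second holds because $V'$ is free over $V$:
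\[
Z_j\otimes_{D_j}V'=\ker(\partial\otimes V')=\ker(\partial\otimes V)\otimes_VV'.
\]
So $\ol Z_j$ is the image of $\ker(\partial\otimes V)$ in $G_d\otimes_Rk$, which depends only on $\fq$. Thus $\ol Z_i=\ol Z_j$ whenever $\fp_i+\fp_j$ is not $\fm$-primary. Since $\depth(R)\geq2$, the punctured spectrum of $R$ is connected by Hartshorne's theorem \cite{Ha}. The claim follows.

\smallskip
By \ref{flat}(ii), there is a direct summand $G'$ of $G_d$ such that $G'\otimes_Rk$ is a complement of this common subspace. The projection $G'\otimes_RD_j\to T_j$ is then bijective, again by \ref{flat}(ii). So $G_d\otimes_RD_j=Z_j\oplus(G'\otimes_RD_j)$ for all $j$.

Every prime $\fq\neq\fm$ of $R$ lies under a nonmaximal prime of some $D_j$. Hence $(\dagger)$ shows that $G'\otimes_R\kappa(\fq)$ is a complement of $\ker(\partial\otimes\kappa(\fq))$. By \ref{tame} and \ref{flat}(i), the map $f\colon G'\to\im(\partial)$ is bijective on the punctured spectrum.

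Finally, $\depth(R)\geq2$ and flatness give $\HH^0_\fm(G')=\HH^1_\fm(G')=0$ and $\HH^0_\fm(\im(\partial))=0$. So $f$ is bijective, that is, $G_d=G'\oplus\ker(\partial)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \ref{duality} and \ref{basechange}, we may assume that $R$ is complete and $k$ is algebraically closed. It then suffices to prove (ii) and (iii). We may also assume $t=1$, after replacing $N$ by its $(t-1)$-st cosyzygy in (ii) and by its $(t-1)$-st syzygy in (iii). For the latter, note that if $t\geq2$ and $\depth(R)\geq1$, this syzygy has no nonzero submodule of finite length.

By Proposition~\ref{uniform}, we can choose $e_0$ with $p^{e_0}\geq b(M_\fp)$ for all primes $\fp$. If $\depth(R)\leq1$, we are done by Proposition~\ref{d}. So assume $\depth(R)\geq2$, that is, $n=d-1$. Enlarge $e_0$ so that it is at least the integer $e_1$ of Theorem~\ref{split}.

Let $\fp\neq\fm$, so that $\dim(R_\fp)\leq n$. If equality holds, then $\dim(R/\fp)=1<\depth(R)$. In that case $\fp\notin\Ass(R)$ by \cite[17.2]{Mat}, and so $\depth(R_\fp)\geq1$. Thus Proposition~\ref{d} applies to $R_\fp$ for every $\fp\neq\fm$.

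(ii) By the last paragraph and \ref{duality}, the module $N$ satisfies the hypotheses of \ref{sources}(i). The resulting flat resolution $G$ of $N^\vee$ has $\partial_d$ tame, and $\HH_i(G\otimes_R\up{e}M)=0$ for $1\leq i\leq d-1$. By Theorem~\ref{split}, $\im(\partial_d)$ is flat. Hence $\id_R(N)=\fd_R(N^\vee)\leq d$.

(iii) Similarly, $N$ is free on the punctured spectrum. Theorem~\ref{split}, applied to the complex in \ref{sources}(ii), shows that $N^*=\ker(P_0^*\to P_1^*)$ is a direct summand of $P_0^*$. Dualizing, we see that $N$ is the direct sum of a free module and a module $L$ with $L^*=0$. As $L$ is free on the punctured spectrum, it has finite length.

Suppose $L\neq0$, and set $v=\depth_R(M)$. Then $\Ext^v_R(L,\up{e}M)\neq0$, so $v=0$ or $v=d$. If $v=0$, Lemma~\ref{cut}(i) gives $P_1=0$, which is impossible since $L\neq0$. Hence $M$ is Cohen-Macaulay.
\end{proof}

\section{On sharpness and tensor products}\label{sec:sharp}

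We begin with the examples promised in the introduction. The second case below extends the Veronese examples of Dao-Li-Miller \cite[3.2]{DLM}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $k=\mathbb F_p$ and $S=k[\![x_1,\dots,x_d]\!]$. In each of two cases, we construct $R$, a module-finite homomorphism $R\to S$ with nilpotent kernel, and a nonfree maximal Cohen-Macaulay $R$-module $L$. We then set
\[
M=S,\qquad N=\HH^d_\fm(L)\simeq\Sigma^d\RG(L),\qquad N'=N^\vee.
\]
By the Auslander-Buchsbaum formula, $\pd_R(L)=\infty$. Since $\Tor^R_{i+d}(N,k)\cong\Tor_i^R(L,k)$, we get $\id_R(N')=\fd_R(N)=\infty$. Also, $\up{e}S$ is a finite free $S$-module. So, by \ref{duality}, it suffices to check that $\Tor_i^R(N,S)=0$ for $1\leq i\leq n-1$.

\smallskip
\noindent\emph{Case 1: $g\leq1$.} Here $n-1=d-g\geq1$. Let $X=S/(x_{g+1},\dots,x_d)$, let $R=S\ltimes X$ be the trivial extension, and let $L=S$. Then $\depth(R)=g$. The exact sequence $0\to X\to R\to S\to0$ gives an exact triangle
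\[
\Sigma^{d-g}\HH^g_\fm(X)\longrightarrow\Sigma^d\RG(R)\longrightarrow N\longrightarrow.
\]
Applying $-\Lotimes_RS$, we obtain exact sequences
\[
\HH^{d-i}_\fm(S)\longrightarrow\Tor_i^R(N,S)\longrightarrow\Tor^R_{i-1-(d-g)}\big(\HH^g_\fm(X),S\big).
\]
The outer terms vanish for $1\leq i\leq d-g$.

\smallskip
\noindent\emph{Case 2: $g\geq2$.} Here $n-1=d-2\geq1$. Grade $S=S_0\oplus S_1$ by the parity of the degree. If $g<d$, let $\Omega$ be the $g$-th syzygy of $k$ over $S$, with its induced $\mathbb Z/2$-grading. Its only nonzero local cohomology module below the $d$-th is the $g$-th, which is a copy of $k$ in even degree. If $g=d$, let $\Omega=0$.

Let $R$ and $L$ be the even and odd parts of $S\ltimes\Omega$. Then $\depth(R)=g$ and $L$ is maximal Cohen-Macaulay. After inverting $x_i^2$, the module $L$ becomes free with basis $x_i$. It is not free over $R$, since its quotient $S_1$ needs $d$ generators.

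The multiplication map $L\Lotimes_RS\to S$ is a quasi-isomorphism on the punctured spectrum. So its cone $Q$ has homology modules of finite length, and these vanish in negative degrees. Applying $\RG$, we obtain exact sequences
\[
\HH_{i-d+1}(Q)\longrightarrow\Tor_i^R(N,S)\longrightarrow\HH^{d-i}_\fm(S).
\]
The outer terms vanish for $1\leq i\leq d-2$.

\smallskip
Finally, suppose $g=d$, so that we are in Case~2 with $R=S_0$ and $L=S_1$. Then $\up{e}R$ is a direct summand of $\up{e}S$, so we may take $M=R$. For $1\leq i\leq d-2$, we have $\Ext^i_R(L,S)\cong\Ext^{i+1}_S(Q,S)=0$, and hence $\Ext^i_R(L,R)=0$. So a minimal free resolution $P$ of $L$ gives an exact sequence
\[
0\to L^*\to P_0^*\to\cdots\to P_{d-1}^*\to N_0\to0.
\]
For $1\leq i\leq d-2$, we have $\Tor_i^R(N_0,S)\cong\Ext_R^{d-1-i}(L,S)=0$. Multiplication induces a map $L\to L^*$ between modules of depth at least two. It is bijective on the punctured spectrum, and hence bijective. Thus $\pd_R(N_0)=\infty$, and we may replace $N$ by the finitely generated module $N_0$.
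\end{proof}

Next we turn to tensor products. Theorem~\ref{main}(iii) gives information when the depth of $F^e_R(N)\otimes_RM$ is one less than maximal.

\begin{cor}
Let $R$ be a $d$-dimensional local ring of characteristic $p$ with $\depth(R)\geq2$, and let $M$ be a finitely generated $R$-module with full support and $\depth_R(M)\geq d-2$. The following holds for all $e\gg0$: if $N$ is finitely generated and free on the punctured spectrum, and $\depth_R(F^e_R(N)\otimes_RM)\geq d-1$, then $\pd_R(N)\leq1$.
\end{cor}

\begin{proof}
By \ref{basechange}, we may assume $R$ is F-finite. Let $\Tr$ denote the Auslander transpose. For $N$ as in the statement and $X$ finitely generated, \cite[2.2]{CSY1} states that the inequalities $\depth_R(N\otimes_RX)\geq j$ and $\depth_R(X)\geq j-1$ imply $\Ext^i_R(\Tr N,X)=0$ for $1\leq i\leq j$.

Take $X=\up{e}M$ and $j=d-1$. By Theorem~\ref{main}(iii), $\Tr N$ is the direct sum of a free module and a module $L$ of finite length. Since $L^*=0$, we have $\pd_R(\Tr L)\leq1$. Finally, $N$ and $\Tr L$ agree up to free summands.
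\end{proof}

It is asked in \cite[4.12]{CSY} whether the Cohen-Macaulay hypothesis on $M$ can be dropped from \cite[1.4]{CSY}. A direct argument shows that it can.

\begin{prop}
Let $(R,\fm,k)$ be a local ring of characteristic $p$, and suppose $\fm^{[p^e]}\subseteq(\x)$ for a system of parameters $\x$. Let $M$ and $N$ be finitely generated $R$-modules such that $M$ has full support and $N_\fp$ is free for all $\fp\in\Ass(R)$. If $F^e_R(N)\otimes_RM$ is maximal Cohen-Macaulay, then $N$ is free.
\end{prop}

\begin{proof}
Let $\partial\colon P_1\to P_0$ be a minimal presentation of $N$. Set $Y=F^e_R(P_0)\otimes_RM$ and $B=\im(F^e_R(\partial)\otimes M)$, so that $B\subseteq\x Y$. As $\x$ is regular on $Y/B=F^e_R(N)\otimes_RM$, we have $B=B\cap\x Y=\x B$, and so $B=0$. Since $M$ has full support, the entries of $\partial$ are nilpotent.

For $\fp\in\Ass(R)$, the module $\im(\partial)_\fp$ is then a direct summand of $(P_0)_\fp$ contained in $\fp(P_0)_\fp$, so it is zero. As $\Ass_R(\im(\partial))\subseteq\Ass(R)$, we conclude that $\partial=0$.
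\end{proof}

In \ref{CSY}(i), it is enough that $p^e$ be at least the multiplicity of $M$; see \cite{CSY}. Our proof for $d-1$ vanishings gives no comparable estimate, because $e_0$ depends on the curve chosen in Lemma~\ref{curve}. We leave this point open.

\begin{ques}
If $M$ is Cohen-Macaulay, can the integer $e_0$ in Theorem~\ref{main} be bounded in terms of $d$ and the multiplicity of $M$?
\end{ques}

\end{document}
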